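\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\tr{tr}
\newcommand\Fq{\mathbf F_q}
\newcommand\PP{\mathbf P}
\newcommand\LL{\mathbf L}
\newcommand\kk{\mathbf k}
\newcommand\OO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cS{\mathcal S}
\newcommand\cW{\mathcal W}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cD{\mathcal D}
\newcommand\cM{\mathcal M}
\newcommand\qbin[2]{{#1\brack#2}_q}
\newcommand\Lbin[2]{{#1\brack#2}}
\newcommand\ev{\mathrm{ev}}

\title[Isotropic Subspaces of Self-Adjoint Operators]{Enumeration of Isotropic Subspaces for a Self-Adjoint Operator and the Fano Schemes of Intersections of Two Quadrics}
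\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For an arbitrary self-adjoint operator on a finite quadratic space of odd characteristic, we count the subspaces that are orthogonal both to themselves and to their image.
  The answer is a universal linear combination of weighted counts of invariant isotropic subspaces.
  For a family of cyclic operators we prove the formula in the Grothendieck ring of varieties.
  This settles a conjecture of Belmans, Bose, Frei, Gould, Hotchkiss, Lamarche, Petok, Rodriguez Avila and Shah on the Fano schemes of a smooth intersection of two quadrics.
  We also determine the rational Chow motives of these schemes.
\end{abstract}
\maketitle

\section{Introduction}
Let $q$ be an odd prime power, and let $V$ be an $n$-dimensional vector space over $\Fq$ with a nondegenerate symmetric bilinear form $\langle\,,\rangle$.
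Write $n=2g+1+\delta$ with $\delta\in\{0,1\}$.
We use $\qbin mk$ for the $q$-binomial coefficient, put $(t;q)_m=\prod_{a=0}^{m-1}(1-q^at)$, and write $[t^r]$ for the coefficient of $t^r$.

\begin{definition}
  Let $T$ be a self-adjoint operator on $V$. A subspace $W\subset V$ is \emph{$T$-isotropic} if
  \[
    \langle W,\,W+TW\rangle=0 .
  \]
  The number of $r$-dimensional $T$-isotropic subspaces is denoted $N^T_r$.
\end{definition}

Thus $N^T_r$ counts the $(r-1)$-planes lying on both of the quadrics $\langle v,v\rangle=0$ and $\langle Tv,v\rangle=0$.
A $T$-isotropic subspace of dimension greater than $g$ is an invariant Lagrangian, so the range of interest is $r\leq g$.

Let $p$ be a closed point of $\PP^1$, of degree $d_p$, and put $q_p=q^{d_p}$.
If $p$ is a monic irreducible polynomial with root $\theta$, consider the form $\langle(T-\theta)v,w\rangle$ on $V\otimes\Fq(\theta)$. If $p=\infty$, consider the form $\langle\,,\rangle$.
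Let $k_p$ be the dimension of the radical of this form.
Put $\varepsilon_p=0$ if its rank is odd. Otherwise put $\varepsilon_p=1$ or $-1$ according as its nondegenerate quotient is split or not; the zero space counts as split.
With $e_p=(k_p+\delta-1)/2$, set
\[
  H^T(s)=\prod_p\Big((1+\varepsilon_pq_p^{e_p}s^{d_p})\prod_{0\leq c<e_p}(1-q_p^{2c}s^{2d_p})\Big),
\]
where $c$ runs over integers. Finally, define
\begin{equation}
  \label{eq:Y}
  Y^T(s)=\sum_{j\geq0}Y^T_js^j=(1-s^2)^{-\delta}\sum_U(q^\delta s^2)^{\dim U}H^{T_U}(s).
\end{equation}
Here $U$ runs over the $T$-invariant totally isotropic subspaces of $V$, and $T_U$ is the operator induced on $U^\perp/U$.

\begin{theorem*}
  For every self-adjoint operator $T$ on $V$ and every $0\leq r\leq g$,
  \begin{equation}
    \label{eq:main}
    N^T_r=\sum_{j=0}^r q^{(g-r)j}\qbin{n-r-j-1}{r-j}Y^T_j
    =[t^r]\,\frac{Y^T(q^{g-r}t)}{(t;q)_{n-2r}} .
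  \end{equation}
\end{theorem*}

For example, if $T=0$ on a split space of dimension $6$, then $Y^T_1=q+q^3$ and $Y^T_2=q^2+2q^3+q^4+q^5$.
Eq.~\eqref{eq:main} gives $N_2^T=(q+1)(q^2+1)(q^2+q+1)$, the number of lines on the Klein quadric.

The model for this theorem is the formula of Prasad and Ram~\cite{PR} for the number of anti-invariant subspaces of an operator.
Their formula is a linear combination of the numbers $X^T_j$ of invariant subspaces, with coefficients that do not depend on $T$.
Ram~\cite{Ram} later extended it to all subspace profiles.
Once a quadratic form is imposed, no formula in the $X_j^T$ alone can hold, because the counts involve points on hyperelliptic curves.
Eq.~\eqref{eq:Y} supplies the replacement for $X^T_j$.

Our second result concerns a standard family of cyclic operators (see, e.g., \cite{BG}).
Let $\kk$ be a field of characteristic different from $2$, and let $f\in\kk[x]$ be monic of degree $n$.
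Put $V_f=\kk[x]/(f)$. Let $\tau(a)$ be the coefficient of $x^{-1}$ in the expansion of $a/f$ at infinity, and let $\langle a,a'\rangle=\tau(aa')$.
Multiplication by $x$ is a self-adjoint operator $T_f$.
Let $F_r(f)$ be the variety of $r$-dimensional $T_f$-isotropic subspaces, and let $\LL$ be the class of the affine line in the Grothendieck ring $K_0(\mathrm{Var}_\kk)$.

If $n$ is odd, let $Y_f(s)=\sum_j[X_j]s^j$, where $X_j$ is the finite scheme of monic divisors of $f$ of degree $j$.
If $n$ is even, let $C$ be the curve $y^2=f(x)$, completed by its two smooth rational points at infinity, and let
\[
  Y_f(s)=(1-s)(1-\LL s)(1-\LL s^2)\sum_{j\geq0}[\Hilb^jC]s^j .
\]

\begin{theorem}
  \label{thm:cyclic}
  For every monic $f$ of degree $n$ and every $0\leq r\leq g$,
  \[
    [F_r(f)]=[t^r]\,\frac{Y_f(\LL^{g-r}t)}{(t;\LL)_{n-2r}}\qquad\text{in }K_0(\mathrm{Var}_\kk).
  \]
\end{theorem}

Neither $\LL$ nor any other class is inverted here.
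When $n$ is odd and $f$ has $n$ distinct roots in $\Fq$, we obtain a cancellation-free counterpart of the formula of Touchard discussed in~\cite{PR}:
\[
  N_r^{T_f}=\sum_{j=0}^r\binom nj q^{(g-r)j}\qbin{n-r-j-1}{r-j}.
\]

Over an algebraically closed field, the Fano schemes of linear spaces on a smooth intersection of two quadrics are exactly the $F_r(f)$ with $f$ squarefree.
For even $n$, Reid~\cite{Reid} identified $F_g$ with the Jacobian of $C$. Desale and Ramanan~\cite{DR} identified $F_{g-1}$ with the moduli space of stable rank two bundles on $C$ with fixed odd determinant.
Wang~\cite{Wang} treated $r=g$ for regular pencils over general fields.
Chen, Vilonen and Xue~\cite{CVX1,CVX2} computed the cohomology of all the $F_r$, for squarefree $f$, using Springer theory.

Belmans et al.~\cite{BBF} then conjectured an identity in $K_0(\mathrm{Var}_\kk)$ expressing $[F_r]$ through the symmetric powers of $C$.
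For $r=g-1$ such an identity was known up to an error term annihilated by $1+\LL$ \cite{BGM}.
To our knowledge the conjecture has remained open, and \eqref{eq:main} is the first formula covering all operators.

\begin{theorem}
  \label{thm:fano}
  Let $\kk$ be algebraically closed, of characteristic different from $2$. Let $F_r$ be the Fano scheme of $(r-1)$-planes on a smooth intersection of two quadrics in $\PP^{2g+1}$, with associated hyperelliptic curve $C$.
  Let $1\leq r\leq g-1$ and $i=g-r$. Then
  \begin{equation}
    \label{eq:fano}
    [F_r]=\sum_{d=0}^r\LL^{id}\mu_{r-d}(\LL)\,[\Sym^dC],
    \qquad
    \sum_{j\geq0}\mu_j(\LL)t^j=\frac{1-\LL^{2i+1}t^2}{(t;\LL)_i\,(\LL^{i+2}t;\LL)_i}.
  \end{equation}
  This is the identity conjectured in \cite{BBF}, and the $\mu_j$ have nonnegative coefficients.
  Over $\mathbf C$, it lifts to an isomorphism of Chow motives with rational coefficients, and $H^*(F_r,\mathbf Z)$ is torsion-free.
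\end{theorem}

The paper \cite{BBF} also conjectures a semiorthogonal decomposition of the derived category of $F_r$. We do not prove that statement.

\subsection*{A road map}
We follow the plan of \cite{PR}: first show that a universal formula exists, then identify it on a family of test operators.
The tools for the two steps are different from those used there.

In Section~\ref{sec:existence} we recognize $Y^T$ as a normalized product of Siegel series.
This product is a Fourier coefficient of a series counting Lagrangian subbundles on $\PP^1$.
It follows that $Y_j^T$ is a linear combination of $N_0^T,\dotsc,N_j^T$ with coefficients independent of $T$.

In Section~\ref{sec:cyclic}, which is independent of Section~\ref{sec:existence}, we prove Theorem~\ref{thm:cyclic} by stratifying $F_r(f)$.

In Section~\ref{sec:determination} we show that the operators $T_f$ determine the coefficients, which proves the main theorem.
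Theorem~\ref{thm:fano} is derived in Section~\ref{sec:fano}.

\section{Existence of a Universal Formula}
\label{sec:existence}
Fix a nontrivial additive character $\psi$ of $\Fq$, and let $K=\Fq(x)$. On $\PP^1$ put
\[
  \cE=V\otimes\OO(-2),\qquad \cF=V^*\otimes\OO(1),\qquad \cS=\Sym^2V\otimes\OO(-3),
\]
so that $\cS$ is the sheaf of symmetric maps $\cF\to\cE$.
The form $B(v,w)=\langle(x-T)v,w\rangle$ is a global section of $\Sym^2V^*\otimes\OO(1)$, the Serre dual of $\cS$.

A \emph{principal part} is an element $R$ of $\bigoplus_p\cS_K/\cS_p$. It has a class $[R]\in H^1(\cS)$.
Since $H^0(\cS)=0$, the principal parts in one class form a torsor under the space $\cS_K$ of rational sections.
The character
\[
  \psi_B(R)=\psi\Big(\sum_p\operatorname{Res}_p\tr(BR)\Big)
\]
depends only on $[R]$.
Let $\deg R$ be the codimension in $\cF$ of the subsheaf of sections $\varphi$ for which $R\varphi$ is regular, and define
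\[
  b^T(t)=\sum_R\psi_B(R)\,t^{\deg R}.
\]
This series factors as $\prod_pb_p(t^{d_p})$, where $b_p$ is the local Siegel series of $B$.

The next lemma is Kitaoka's formula for $b_p$ (cf.\ \cite[\S5.6]{Kit}).
We include the argument because we need it in positive characteristic.

\begin{lemma}
  \label{lem:local}
  Let $O=\Fq[[\varpi]]$, and let $\chi$ be an additive character of $\Fq((\varpi))$ of conductor $O$.
  Let $B$ be a symmetric matrix over $O$ with $\det B\neq0$, viewed as a form on $M=O^n$.
  For a symmetric matrix $R$ over $\Fq((\varpi))$, let $\nu(R)$ be the colength of $\{v\in M\mid Rv\in M\}$.
  Then, summing over $R$ modulo integral matrices,
  \[
    \sum_R\chi(\tr BR)\,t^{\nu(R)}=\sum_{M'}(q^{n+1}t^2)^{\operatorname{length}M'/M}\,\alpha_{M'}(t).
  \]
  Here $M'$ runs over the lattices containing $M$ on which $B$ is integral, and
  \[
    \alpha_{M'}(t)=(1-t)\big(1+\varepsilon q^{(n+k)/2}t\big)\prod_{1\leq a<(n+k)/2}(1-q^{2a}t^2),
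  \]
  where $k$ and $\varepsilon$ are the invariants, defined as above, of the form on $M'/\varpi M'$.
\end{lemma}
\begin{proof}
  At most $q^{dn(n+1)/2}$ classes $R$ have $\nu(R)=d$. So the left side converges near $0$, and it suffices to take $t=q^{-m}$ with $m$ large.

  Let $J$ be the split unimodular form of rank $2m$, and let $X$ be Haar distributed on the $2m\times n$ matrices over $O$.
  The mean of $\chi(-\tr RX^{\mathsf T}JX)$ is $q^{-m\nu(R)}$. Hence the left side equals
  \[
    \lim_{l\to\infty}q^{ln(n+1)/2}\operatorname{vol}\{X\mid X^{\mathsf T}JX\equiv B \bmod\varpi^l\}.
  \]
  For large $l$ each such $X$ is injective. Sort these $X$ by the lattice $M'=X^{-1}(O^{2m})$, whose index over $M$ is bounded in terms of $\det B$.
  Write $M'=G^{-1}M$ and $X=X'G$, so that $X'$ is injective modulo $\varpi$.
  The substitution multiplies the measure on $X$ by $|\det G|^{2m}$, and the volume of the target set of symmetric matrices by $|\det G|^{-n-1}$.
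  This gives the factor $(q^{n+1}t^2)^{\operatorname{length}M'/M}$.

  By Hensel's lemma, $X'\mapsto X'^{\mathsf T}JX'$ maps each residue class of such $X'$ uniformly onto a residue class of integral symmetric matrices.
  So $M'$ contributes only if $B$ is integral on it. The remaining factor is then $q^{n(n+1)/2-2mn}$ times the number of injective isometries from $M'/\varpi M'$ to the split space $\Fq^{2m}$.
  By the classical count of such isometries \cite[\S1.3]{Kit}, this factor equals $\alpha_{M'}(q^{-m})$.
\end{proof}

\begin{lemma}
  \label{lem:bY}
  There is a power series $\gamma(t)$ with constant term $1$, depending only on $n$ and $q$, such that $b^T(t)=\gamma(t)\,Y^T(q^{g+1}t)$.
\end{lemma}
\begin{proof}
  The dual lattice of $M=V[x]$ with respect to $B$ is $(x-T)^{-1}M$, and its quotient by $M$ is $V$ with $x$ acting as $T$.
  The intermediate lattices are therefore
  \[
    M'=M+M_1,\qquad M_1=(x-T)^{-1}U[x],
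  \]
  for invariant subspaces $U$. For $v,w\in U$ we have
  \[
    B\big((x-T)^{-1}v,(x-T)^{-1}w\big)=\sum_{a\geq0}\langle T^av,w\rangle x^{-a-1}.
  \]
  So $B$ is integral on $M'$ exactly when $U$ is totally isotropic.

  In that case $M_1$ is an isotropic direct summand of $M'$. It pairs perfectly with $(V/U^\perp)[x]$, and $M_1^\perp/M_1=(U^\perp/U)[x]$.
  Hence the reduction of $M'$ at a finite point $p$ has the invariants $k_p,\varepsilon_p$ of $T_U$.
  At $\infty$ the form $B$ is unimodular, and $V$ and $U^\perp/U$ have the same invariants.

  Now multiply the formulas of Lemma~\ref{lem:local} over all $p$, and put $s=q^{g+1}t$.
  We have $q^{n+1}t^2=q^\delta s^2$ and $(n+k_p)/2=g+1+e_p$. The lemma follows with
  \[
    \gamma(t)=(1-s^2)^\delta\prod_p\Big((1-t^{d_p})\prod_{a=1}^g(1-q_p^{2a}t^{2d_p})\Big).\qedhere
  \]
\end{proof}

\begin{proposition}
  \label{prop:universal}
  There are constants $c_{jk}$, depending only on $n$ and $q$, such that for every form on $V$ and every self-adjoint $T$,
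  \[
    Y_j^T=\sum_{k=0}^jc_{jk}N_k^T\qquad(0\leq j\leq g).
  \]
\end{proposition}
\begin{proof}
  For a principal part $R$, let $\cW_R\subset\cE_K\oplus\cF_K$ be the sheaf of pairs $(e,\varphi)$ such that $\varphi$ and $e-R\varphi$ are regular.
  It is an extension of $\cF$ by $\cE$. It carries the perfect alternating form $\varphi'(e)-\varphi(e')$, with values in $\OO(-1)$.
  Up to isomorphism, these data depend only on $[R]$. Put
  \[
    E_R(t)=\sum_{\cL}t^{n-\deg\cL},
  \]
  summed over the Lagrangian subbundles $\cL$ of $\cW_R$. There are finitely many of each degree.

  We first show, by the usual unfolding of a Siegel Eisenstein series, that
  \begin{equation}
    \label{eq:unfold}
    b^T(t)=\sum_{[R]\in H^1(\cS)}\psi_B(R)E_R(t).
  \end{equation}
  A Lagrangian with $\cL\cap\cE=0$ is generically the graph of a unique $S\in\cS_K$, and its degree is $n-\deg(R-S)$.
  These Lagrangians therefore contribute exactly $b^T(t)$.

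  Now fix a nonzero subbundle $\cN\subset\cE$, and consider the Lagrangians with $\cL\cap\cE=\cN$.
  Let $\bar\cS$ be the sheaf of symmetric maps from the annihilator of $\cN$ in $\cF$ to $\cE/\cN$. Let $\cS_\cN$ be the kernel of $\cS\to\bar\cS$.
  These Lagrangians correspond to the Lagrangians of $\cN^\perp/\cN$ that meet $\cE/\cN$ trivially.
  The bundle $\cN^\perp/\cN$ is built, like $\cW_R$, from the image of $[R]$ in $H^1(\bar\cS)$.
  So their contribution to $E_R$ is unchanged when $[R]$ is translated by the image of $H^1(\cS_\cN)$.
  But $\cS_\cN$ is generated by the symmetric products of $\cN$ with $\cE$, and $B$ is generically nondegenerate. Hence $B$ does not vanish on $\cS_\cN$.
  By Serre duality, $\psi_B$ is nontrivial on the image of $H^1(\cS_\cN)$.
  These Lagrangians thus contribute zero to the sum over $[R]$, which proves \eqref{eq:unfold}.

  Define the \emph{rank} of $[R]$ to be the dimension $k$ of the smallest subspace $W\subset V$ with $[R]\in\Sym^2W\otimes H^1(\OO(-3))$.
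  All line bundle summands of $\cW_R$ have degree between $-2$ and $1$.
  The multiplicity of $\OO(1)$ is $h^0(\cW_R(-1))$. This is the dimension of the kernel of the contraction $V^*\to V\otimes H^1(\OO(-3))$ with $[R]$, namely $n-k$.
  By self-duality,
  \[
    \cW_R\cong\OO(1)^{n-k}\oplus\OO^k\oplus\OO(-1)^k\oplus\OO(-2)^{n-k}.
  \]
  The subbundle $\OO(1)^{n-k}\oplus\OO^k$ is Lagrangian for degree reasons. Since $q$ is odd, any complement can be corrected to a Lagrangian one.
  So the symplectic bundle $\cW_R$, and hence $E_R(t)$, depends only on $k$.
  Moreover $E_R(t)$ is divisible by $t^k$, because no subbundle of rank $n$ has degree greater than $n-k$.

  Let $\Sigma_k$ be the sum of $\psi_B$ over the classes of rank $k$.
  By \eqref{eq:unfold}, $[t^j]b^T$ is a linear combination of $\Sigma_0,\dotsc,\Sigma_j$ with coefficients independent of $B$.
  The character $\psi_B$ is trivial on $\Sym^2W\otimes H^1(\OO(-3))$ precisely when $W$ is $T$-isotropic.
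  Summing $\psi_B$ over this space, and then over all $W$ of dimension $r$, gives
  \[
    q^{r(r+1)}N_r^T=\sum_{k=0}^r\qbin{n-k}{r-k}\Sigma_k .
  \]
  This system is triangular, so $\Sigma_k$ is a universal linear combination of $N_0^T,\dotsc,N_k^T$.
  Lemma~\ref{lem:bY} finishes the proof.
\end{proof}

\section{Stratification for Cyclic Operators}
\label{sec:cyclic}
In this section $\kk$ is any field of characteristic different from $2$, and $\Lbin mk$ denotes the $q$-binomial coefficient evaluated at $\LL$.
Varieties carry their reduced structure.

We call a morphism a \emph{bijection} if it is bijective on points with values in every extension field of $\kk$.
By Noetherian induction it is then a piecewise isomorphism, so its source and target have the same class.
An \emph{affine bundle} is a torsor under a vector bundle. It is Zariski locally trivial, so an affine bundle of rank $e$ multiplies the class by $\LL^e$.

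Let $S_h$ be the space of polynomials of degree at most $h$. We regard them as binary forms of degree $h$, so that the elements of $S_{h-1}$ vanish at $\infty$.
Every nonzero subspace $P\subset S_h$ is uniquely of the form $uP'$, where $u\in\PP(S_d)$ for some $d$ and $P'\subset S_{h-d}$ has no base point on $\PP^1$.

Let $I(a,k,j)$ be the variety of pairs of subspaces $P\subset S_h$ and $Z\subset S_{h-1}$, where $h=a+k+j-1$, such that
\[
  \dim Z=j,\qquad \dim P=j+k,\qquad S_1Z\subset P.
\]
Thus $P$ has codimension $a$. Let $I^\circ(a,k,j)$ be the open subset on which $P$ has no base point.
The first formula below is the motivic form of Sz\'ant\'o's count for Kronecker quiver Grassmannians~\cite{Sz}.

\begin{lemma}
  \label{lem:I}
  For $k\geq1$,
  \[
    [I(a,k,j)]=\Lbin{k-1+j}{j}\Lbin{a+k}{k},\qquad
    \sum_{a\geq0}[I^\circ(a,k,j)]t^a=\Lbin{k-1+j}{j}\frac1{(\LL^2t;\LL)_{k-1}}.
  \]
\end{lemma}
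\begin{proof}
  The closed subset where $P\subset S_{h-1}$ is $I(a-1,k,j)$. Let $I'(a,k,j)$ be its complement, and on it put $P_1=P\cap S_{h-1}$. We divide $I'(a,k,j)$ into two parts.

  If $Z\subset S_{h-2}$, then $(P_1,Z)\in I(a,k-1,j)$. The choices of $P$ form an affine space of dimension $a$.

  Otherwise put $Z_1=Z\cap S_{h-2}$. Then $(P_1,Z_1)\in I'(a,k,j-1)$.
  We have $Z=Z_1+\kk p$ and $P=P_1+\kk xp$, where $p$ is any monic element of $P_1$ of degree $h-1$, taken modulo $Z_1$.
  These choices form an affine space of dimension $k-1$. Hence
  \[
    [I'(a,k,j)]=\LL^a[I(a,k-1,j)]+\LL^{k-1}[I'(a,k,j-1)].
  \]
  The variety $I(a,0,j)$ is a point for $j=0$ and is empty otherwise.
  Induction on $k+j$ and the $q$-Pascal rule give $[I'(a,k,j)]=\LL^a\Lbin{a+k-1}{k-1}\Lbin{k-1+j}j$, and summing over $a$ gives the first formula.

  If $P=uP'$ and $S_1Z\subset P$, then $Z=uZ'$, since $S_1$ has no base point.
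  So multiplication defines a bijection
  \begin{equation}
    \label{eq:base}
    \coprod_{d\leq a}\PP(S_d)\times I^\circ(a-d,k,j)\longrightarrow I(a,k,j).
  \end{equation}
  The second formula follows from the identities $\sum_a\Lbin{a+k}kt^a=1/(t;\LL)_{k+1}$ and $\sum_d[\PP^d]t^d=1/(t;\LL)_2$.
\end{proof}

For $P\subset S_g$, write an element $\beta$ of $\Hom(S_1,\Sym^2(S_g/P))$ as a pair $(\beta_1,\beta_x)$, and define
\[
  \Phi_P\colon(S_g/P)\otimes S_{g-1}\to\Hom(S_1,\Sym^2(S_g/P)),\qquad \Phi_P(p\otimes\lambda)_\ell=p\cdot(\ell\lambda).
\]
The dot is the product in the symmetric algebra.
Let $\mathrm m\colon\Sym^2S_g\to S_{2g}$ be multiplication of polynomials. When $P=0$, put
\[
  \rho(\beta)=\mathrm m(\beta_x)-x\,\mathrm m(\beta_1)\in S_{2g+1}.
\]

\begin{lemma}
  \label{lem:coker}
  Let $P=uP'$ be nonzero, where $u\in\PP(S_d)$ and $P'$ has no base point. Then $\rho$ induces an isomorphism
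  \[
    \operatorname{coker}\Phi_P\cong S_{2g+1}/uS_{2g+1-d}.
  \]
\end{lemma}
\begin{proof}
  Write $w_a=x^a\in S_g$. The image of $\Phi_0$ is spanned by the pairs $(w_aw_b,\,w_aw_{b+1})$ with $a\leq g$ and $b<g$, and $\rho$ kills them.
  Modulo this image,
  \[
    (0,w_aw_{b+1})\equiv-(w_aw_b,0)\equiv(0,w_{a+1}w_b)\qquad(a,b<g).
  \]
  So $\operatorname{coker}\Phi_0$ is spanned by $(w_gw_g,0)$ together with one element $(0,w_aw_b)$ for each value of $a+b$.
  Their images under $\rho$ form a basis of $S_{2g+1}$. Hence $\operatorname{coker}\Phi_0\cong S_{2g+1}$.

  Passing to $S_g/P$ divides this cokernel by the image of $\Hom(S_1,P\cdot S_g)$, which is $uP'S_{g+1}$.
  It remains to see that $P'S_{g+1}=S_{2g+1-d}$. This is clear if $d=g$.
  Otherwise $P'$ contains, after extending scalars, two coprime forms of degree $g-d$, and these generate all forms of degree at least $2(g-d)-1$.
\end{proof}

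We now study $V_f$. For $\ell\in S_1$ put $Q_\ell(a)=\tau(\ell a^2)$. A subspace is $T_f$-isotropic exactly when every $Q_\ell$ vanishes on it.
Define a surjection
\[
  \pi\colon V_f\to S_g^*,\qquad\pi(a)(p)=\tau(ap).
\]
Its kernel is $\Lambda=S_{g-1}$ if $\delta=0$. If $\delta=1$ it is $\Lambda\oplus\kk z$, where $z=x^g$; here $Q_1(z)=0$ and $Q_x(z)=1$.
For $\lambda\in\Lambda$,
\begin{equation}
  \label{eq:linear}
  Q_\ell(a+\lambda)=Q_\ell(a)+2\,\pi(a)(\ell\lambda).
\end{equation}
We will project from $\Lambda$. This is a classical device, used for instance in \cite{Reid,JS}; the point here is to control every fibre.

Fix a linear section $\sigma$ of $\pi$. For $v\in S_g$ put $\sigma_v(y)=\sigma(y)+y(v)z$.
When $\delta=0$ we allow only $v=0$, and $\sigma_0=\sigma$.
The quadratic forms $Q_\ell\circ\sigma_v$ on $S_g^*$ define an element $\beta^v\in\Hom(S_1,\Sym^2S_g)$.

\begin{lemma}
  \label{lem:rho}
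  If $\delta=0$, then $\rho(\beta^0)=-f$.
  If $\delta=1$, there is a polynomial $c$ of degree $g+1$, with leading coefficient $\pm1$, such that $\rho(\beta^v)=(v-c)^2-f$ for all $v$.
\end{lemma}
\begin{proof}
  Let $\theta$ be an indeterminate, and let $\ev_\theta\in S_g^*[\theta]$ be evaluation at $\theta$. By definition,
  \[
    \rho(\beta^v)(\theta)=Q_{x-\theta}(\sigma_v(\ev_\theta)).
  \]
  The element $a_\theta=(f(x)-f(\theta))/(x-\theta)$ satisfies $\tau(a_\theta p)=p(\theta)$ whenever $\deg p<n$. In particular $\pi(a_\theta)=\ev_\theta$.
  Also $(x-\theta)a_\theta=-f(\theta)$ in $V_f[\theta]$. Therefore $Q_{x-\theta}(a_\theta)=-f(\theta)$, and for $\delta=1$,
  \begin{equation}
    \label{eq:binary}
    Q_{x-\theta}(a_\theta+wz)=w^2-f(\theta).
  \end{equation}
  Modulo $\Lambda[\theta]$ we have $\sigma(\ev_\theta)\equiv a_\theta-c(\theta)z$ for a polynomial $c$; the last term is absent if $\delta=0$.
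  By \eqref{eq:linear}, adding an element of $\Lambda[\theta]$ does not change the value of $Q_{x-\theta}$, since $\ev_\theta$ kills multiples of $x-\theta$.
  This gives both formulas. The claim about $c$ holds because $c^2-f\in S_{2g+1}$.
\end{proof}

For $d\leq g$, let $\cD_d$ be the variety of pairs $(u,v)$ with $u\in\PP(S_d)$ and $v\in S_g/uS_{g-d}$ such that
\[
  \rho(\beta^v)\in uS_{2g+1-d}.
\]
The coordinate $v$ is omitted when $\delta=0$.

\begin{proposition}
  \label{prop:strata}
  Let $0\leq r\leq g$ and $i=g-r$. Then $F_r(f)$ is a disjoint union of locally closed subsets, indexed by the triples of nonnegative integers with $d+a+j=r$.
  The subset indexed by $(d,a,j)$ receives a proper bijection from a tower of affine bundles, of total rank $di+a(i-1+\delta)$, over
  \[
    \cD_d\times I^\circ(a,i+1,j).
  \]
\end{proposition}
\begin{proof}
  Let $W\in F_r(f)$. Since $Q_x(\lambda+wz)=w^2$, the subspace $Z=W\cap\ker\pi$ lies in $\Lambda$.
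  Put $j=\dim Z$ and $m=r-j$. Let $P\subset S_g$ be the annihilator of $\pi(W)$. It has codimension $m\leq g$, so it is nonzero.

  The subspaces of $V_f$ with given $P$ and $Z$ are
  \[
    W=Z+\{\sigma_v(y)+\xi(y)\mid y\in\pi(W)\},
  \]
  for unique $v\in S_g/P$ (omitted if $\delta=0$) and $\xi\in\Hom(\pi(W),\Lambda/Z)$.
  By \eqref{eq:linear}, such a $W$ is $T_f$-isotropic if and only if
  \begin{equation}
    \label{eq:system}
    S_1Z\subset P\qquad\text{and}\qquad\beta^v+2\Phi_P(\xi)=0\quad\text{in }\Hom(S_1,\Sym^2(S_g/P)).
  \end{equation}
  The first condition ensures that $\Phi_P$ factors through $\Hom(\pi(W),\Lambda/Z)$. It also says that $(P,Z)\in I(m,i+1,j)$.

  Stratify by $j$, and then by the degree $d$ of the base divisor $u$ of $P$. Put $a=m-d$.
  The map $\PP(S_d)\times I(a,i+1,j)\to I(m,i+1,j)$ is proper.
  The preimage of the locus of base degree $d$ is $\PP(S_d)\times I^\circ(a,i+1,j)$, and by \eqref{eq:base} it maps bijectively onto that locus.
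  Pull the stratum of $F_r(f)$ back along this map.

  Over the new base, Lemma~\ref{lem:coker} shows that $\Phi_P$ is a map of vector bundles of constant rank $m(m+1)-d$, with cokernel $S_{2g+1}/uS_{2g+1-d}$.
  So \eqref{eq:system} can be solved for $\xi$ exactly when $(u,\,v\bmod uS_{g-d})$ lies in $\cD_d$.
  When $\delta=1$, the lifts of $v$ to $S_g/P$ form an affine bundle of rank $\dim uS_{g-d}/P=a$.
  The solutions $\xi$ form an affine bundle of rank
  \[
    m(g-j)-m(m+1)+d=di+a(i-1).
  \]
  This number is negative only for $i=0$ and $a>0$, and then the rank computation shows that $I^\circ(a,1,j)$ is empty.
\end{proof}

When $\delta=1$, let $\cM_d$ be the variety of pairs $(u,y_0)$ with $u$ monic of degree $d$, $y_0\in\kk[x]/(u)$ and $y_0^2\equiv f\bmod u$.
These are Mumford's coordinates for divisors~\cite{Mum}. Put $\cM(s)=\sum_d[\cM_d]s^d$.

\begin{lemma}
  \label{lem:D}
  We have $Y_f(s)\equiv(1-\LL s)^\delta\sum_{d\leq g}[\cD_d]s^d\pmod{s^{g+1}}$.
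  If $\delta=1$, then also
  \begin{equation}
    \label{eq:YM}
    Y_f(s)=\frac{1-\LL s}{1-s}\,\cM(s).
  \end{equation}
\end{lemma}
\begin{proof}
  If $\delta=0$, the condition $f\in uS_{n-d}$ says that $u$ is a divisor of $f$ of degree exactly $d$. So $\cD_d=X_d$.

  Let $\delta=1$, and suppose that $u\in\PP(S_d)$ has degree $d-e$ as a polynomial.
  Then $S_g/uS_{g-d}\cong\kk[x]/(u)\times S_g/S_{g-e}$. The equations of $\cD_d$ say that $u$ divides $(v-c)^2-f$, and that this polynomial has degree at most $2g+1-e$.
  The second condition means $c-v=\sqrt f+O(x^{g-e})$, for the Laurent series $\sqrt f$ with the same leading term as $c$.
  It has exactly one solution $v$ modulo $S_{g-e}$.
  Thus $\cD_d$ is stratified by copies of $\cM_{d-e}$ for $0\leq e\leq d$, and $\sum_d[\cD_d]s^d\equiv\cM(s)/(1-s)$.

  By Hermite normal form over $\kk[x]$, every ideal of finite colength in $\kk[x,y]/(y^2-f)$ is uniquely $w\cdot(u,y-y_0)$, with $w$ monic and $(u,y_0)\in\cM_{\deg u}$.
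  Its colength is $2\deg w+\deg u$. The same holds over every extension field.
  Including the two points at infinity gives
  \[
    \sum_d[\Hilb^dC]s^d=\frac{\cM(s)}{(1-\LL s^2)(1-s)^2}.
  \]
  This proves \eqref{eq:YM}, and with it the congruence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
  Proposition~\ref{prop:strata}, Lemma~\ref{lem:I} and the identity $\sum_j\Lbin{i+j}jt^j=1/(t;\LL)_{i+1}$ give
  \[
    [F_r(f)]=[t^r]\,\frac{\sum_d[\cD_d](\LL^it)^d}{(t;\LL)_{i+1}\,(\LL^{i+1+\delta}t;\LL)_i}.
  \]
  Since $n-2r=2i+1+\delta$, the denominator is $(t;\LL)_{n-2r}/(1-\LL^{i+1}t)^\delta$. Now apply Lemma~\ref{lem:D}.
\end{proof}

\section{Determination of the Coefficients}
\label{sec:determination}
We return to $\kk=\Fq$. Write $\#$ for the homomorphism that counts rational points, and put $s_p=s^{d_p}$.

\begin{lemma}
  \label{lem:match}
  For every monic $f$, we have $Y^{T_f}(s)=\#Y_f(s)$. Consequently \eqref{eq:main} holds for $T_f$.
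\end{lemma}
\begin{proof}
  The invariant totally isotropic subspaces of $V_f$ are the ideals generated by $f/u$, where $u$ is monic and $u^2\mid f$.
  Such an ideal has dimension $\deg u$, and the corresponding quotient $U^\perp/U$ is $V_{f/u^2}$, with its form and its operator.

  Next we compute $H^{T_f}$. Let $\theta$ be a root of $p$.
  By \eqref{eq:linear}, $\Lambda$ is isotropic for $Q_{x-\theta}$, and its orthogonal space is the preimage under $\pi$ of the line spanned by $\ev_\theta$. This space has codimension $g$.
  By the proof of Lemma~\ref{lem:rho}, $Q_{x-\theta}$ is therefore the sum of a hyperbolic form and the diagonal form $\langle-f(\theta)\rangle$ if $\delta=0$, or $\langle1,-f(\theta)\rangle$ if $\delta=1$.
  In the second case the form at $\infty$ is split, because $S_g$ is isotropic.

  For $\delta=0$ this gives $H^{T_f}=\prod_{p\mid f}(1+s_p)$.
  Every monic divisor of $f$ is uniquely $u^2w$ with $w$ a squarefree divisor of $f/u^2$. So $Y^{T_f}=\#Y_f$.

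  For $\delta=1$, the factor of $H^{T_f}$ at $\infty$ is $1+s$. At a finite point it is
  \[
    h_p(f)=
    \begin{cases}
      1+\big(\frac fp\big)s_p&\text{if }p\nmid f,\\
      1-s_p^2&\text{if }p\mid f.
    \end{cases}
  \]
  Let $m_p(f)=\sum_a\#\{y\bmod p^a\mid y^2\equiv f\}\,s_p^a$, so that $\#\cM(s)=\prod_{p\neq\infty}m_p(f)$.
  If $p^2\nmid f$, then $(1-s_p)m_p(f)=h_p(f)$.
  If $p^2\mid f$, the substitution $y=py'$ gives $m_p(f)=1+s_p+q_ps_p^2\,m_p(f/p^2)$.
  In both cases,
  \[
    (1-s_p)\,m_p(f)=\sum_{p^{2a}\mid f}(q_ps_p^2)^ah_p(f/p^{2a}).
  \]
  Take the product over all finite $p$, and use $\prod_{p\neq\infty}(1-s_p)=1-qs$. By \eqref{eq:Y},
  \[
    Y^{T_f}(s)=\frac{1+s}{1-s^2}\,(1-qs)\,\#\cM(s).
  \]
  This equals $\#Y_f(s)$ by \eqref{eq:YM}. The last assertion follows from Theorem~\ref{thm:cyclic}.
\end{proof}

\begin{lemma}
  \label{lem:independent}
  The functions $f\mapsto N_r^{T_f}$, for $0\leq r\leq g$, are linearly independent on the set of monic polynomials of degree $n$.
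\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:cyclic} and \eqref{eq:YM}, these functions are related by an invertible triangular matrix to the functions $\#X_d$ if $\delta=0$, and to the functions $\#\cM_d$ if $\delta=1$, for $0\leq d\leq g$.

  For a proper fraction $w/u$, put $\chi_{w/u}(f)=\psi([x^{-1}]\,wf/u)$.
  Two distinct proper fractions with denominators of degree at most $g$ differ in one of the coefficients of $x^{-1},\dotsc,x^{-2g}$.
  As $n>2g$, the corresponding functions $\chi_{w/u}$ are linearly independent.

  Fourier inversion modulo each $u$ of degree $d$ expresses $\#X_d$ and $\#\cM_d$ through fractions with denominator of degree at most $d$.
  A reduced fraction $w/u$ with $u$ monic of degree $d$ occurs with coefficient $q^{-d}$ in $\#X_d$.
  In $\#\cM_d$ it occurs with coefficient
  \[
    q^{-d}\sum_{y\bmod u}\psi(-[x^{-1}]\,wy^2/u),
  \]
  which is a nonzero Gauss sum. Independence follows by triangularity.
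\end{proof}

\begin{proof}[Proof of the main theorem]
  By Proposition~\ref{prop:universal}, the right side of \eqref{eq:main} equals $\sum_{k\leq r}a_{rk}N_k^T$, with constants $a_{rk}$ depending only on $n$ and $q$.
  By Lemma~\ref{lem:match}, this sum equals $N_r^T$ for every $T=T_f$.
  Lemma~\ref{lem:independent} then forces $a_{rr}=1$ and $a_{rk}=0$ for $k<r$.
  Hence \eqref{eq:main} holds for every $T$.
\end{proof}

\section{Fano Schemes of Intersections of Two Quadrics}
\label{sec:fano}
We now prove Theorem~\ref{thm:fano}. Over an algebraically closed field, a smooth intersection of two quadrics has equations $\sum v_a^2=\sum\theta_av_a^2=0$ with distinct $\theta_a$, and $F_r$ is smooth~\cite{Reid}.
The pair of forms on $V_f$, for $f=\prod(x-\theta_a)$, can be put in the same shape.
So $F_r=F_r(f)$ and $\Hilb^dC=\Sym^dC$, and \eqref{eq:fano} is Theorem~\ref{thm:cyclic}.

For $i\geq1$, the denominator in \eqref{eq:fano} contains the factors $1-t$ and $1-\LL^{2i+1}t$. Since
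\[
  \frac{1-\LL^{2i+1}t^2}{(1-t)(1-\LL^{2i+1}t)}=1+\sum_{j\geq1}\big(1+\LL^{(2i+1)j}\big)t^j,
\]
the polynomials $\mu_j$ have nonnegative coefficients.

To compare with \cite{BBF}, put $j=r-d$, $N=2i+j-3$, $y=\LL^{j-1}$ and $n_a=\Lbin N{j-a}$.
In this notation, the coefficient of $[\Sym^dC]$ conjectured there is $\LL^{id}$ times
\begin{multline}
  \label{eq:bbf}
  \Lbin{N+4}j-\LL^i(1+\LL y^3)n_1-(\LL^{i+1}+\LL^{3i-1})(1+y+y^2)n_2\\
  -(1+\LL)\LL^{3i}(1+y)n_3-\LL^{4i+2}n_4 .
\end{multline}

\begin{lemma}
  The polynomial \eqref{eq:bbf} equals $\mu_j$.
\end{lemma}
\begin{proof}
  This is clear for $j=0$, so let $j\geq1$. The generating function of the $\mu_j$ is
  \[
    \frac{1-(1+\LL)\LL^it+(1+\LL)\LL^{3i+1}t^3-\LL^{4i+2}t^4}{(t;\LL)_{2i+2}}.
  \]
  Hence $\mu_j=\Lbin{N+4}j-(1+\LL)\LL^i\Delta-\LL^{4i+2}n_4$, where
  \[
    \Delta=\Lbin{N+3}{j-1}-\LL^{2i+1}\Lbin{N+1}{j-3}.
  \]
  The two $q$-Pascal rules give
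  \[
    \Delta=\Lbin{N+2}{j-1}+\LL^{2i}y\Lbin{N+1}{j-2}
    =n_1+\LL^{2i-1}(1+y+y^2)n_2+\LL^{2i}(1+y)n_3 .
  \]
  It follows that \eqref{eq:bbf} minus $\mu_j$ equals
  \[
    \LL^{i+1}(1+y+y^2)\big((1-y)n_1-(1-\LL^{2i-1})n_2\big).
  \]
  The last factor vanishes, by the formula for the ratio of consecutive $q$-binomial coefficients.
\end{proof}

It remains to treat motives. Write $h(X)$ for the Chow motive of a smooth projective variety $X$.

\begin{proposition}
  Over $\mathbf C$, the integral motive $h(F_r)$ is a direct summand of a finite sum of Tate twists of the motives $h(\Sym^dC)$, $d\leq r$.
  In particular $H^*(F_r,\mathbf Z)$ is torsion-free.
  With rational coefficients, and with $\LL$ read as the Lefschetz motive,
  \[
    h(F_r)\cong\bigoplus_{d=0}^rh(\Sym^dC)\otimes\LL^{id}\mu_{r-d}(\LL).
  \]
\end{proposition}
\begin{proof}
  We use Voevodsky's motives with compact support $M^c$ \cite{Voe}.
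  They have localization triangles and are multiplicative. An affine bundle of rank $e$ twists $M^c$ by $(e)[2e]$.
  A proper bijection induces an isomorphism on $M^c$, by localization and Noetherian induction.
  Let $\mathcal T$ be the triangulated subcategory generated by the Tate twists of the $h(\Sym^dC)$ with $d\leq r$.

  The recursion in Lemma~\ref{lem:I} and the decomposition \eqref{eq:base} show inductively that the varieties $I(a,k,j)$ and $I^\circ(a,k,j)$ have mixed Tate motives.

  Let $C'$ be the affine curve $y^2=f(x)$. Stratifying $\Sym^dC$ by the multiplicities at infinity shows inductively that $M^c(\Sym^dC')\in\mathcal T$ for $d\leq r$.
  Next stratify $\Sym^dC'$ by the degree $e$ of the polynomial $w$ in the proof of Lemma~\ref{lem:D}.
  The open stratum is $\cM_d$. The others receive proper bijections from $\mathbf A^e\times\cM_{d-2e}$, obtained by restricting the finite map $\Sym^e\mathbf A^1\times\Sym^{d-2e}C'\to\Sym^dC'$.
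  By induction $M^c(\cM_d)\in\mathcal T$, and hence $M^c(\cD_d)\in\mathcal T$.
  Proposition~\ref{prop:strata} now gives $h(F_r)\in\mathcal T$.

  Bondarko's weight complex functor~\cite{Bon} is an exact functor to the bounded homotopy category of Chow motives, and it is the identity on Chow motives.
  So $h(F_r)$ is homotopy equivalent to a complex whose terms are finite sums of Tate twists of the $h(\Sym^dC)$.
  It is therefore a direct summand of the term in degree zero.
  The integral cohomology of $\Sym^dC$ is torsion-free~\cite{Mac}, and so the same is true for $F_r$.

  Now take rational coefficients. By \eqref{eq:fano} and \cite{GS}, the two sides of the asserted isomorphism have the same class in the Grothendieck group of Chow motives.
  Numerical motives form a semisimple category~\cite{Jan}, so the two sides are numerically isomorphic.
  Both are direct summands of sums of twisted motives of products of curves.
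  For such motives, numerically trivial endomorphisms are nilpotent~\cite{Kim}.
  Any lift of a numerical isomorphism is therefore an isomorphism.
\end{proof}

This completes the proof of Theorem~\ref{thm:fano}.
Taking $i=1$ and using \cite{DR} removes the error term of \cite{BGM} for hyperelliptic curves.

\begin{corollary}
  Let $C$ be a hyperelliptic curve of genus $g\geq2$ over $\mathbf C$. Let $M$ be the moduli space of stable rank two bundles on $C$ with fixed determinant of odd degree. Then, in $K_0(\mathrm{Var}_{\mathbf C})$,
  \[
    [M]=\LL^{g-1}[\Sym^{g-1}C]+\sum_{d=0}^{g-2}\big(\LL^d+\LL^{3g-3-2d}\big)[\Sym^dC].
  \]
\end{corollary}

\end{document}
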